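\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cc}{\mathcal}
\newcommand{\Og}{\Omega}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\IP}{\mathbf{P}}
\newcommand{\IC}{\mathbf{C}}
\newcommand{\IB}{\mathbf{B}}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subsct}[theorem]{}

\begin{document}
\title{Transcendental solutions of Pfaff equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Pfaff system on $\IP^n_{\IC}$, integrable or not, with singular
locus $S$. Let $Y$ be the Zariski closure of a local analytic solution of
dimension $b$. We show that $\dim(Y\cap S)\ge b-1$, and in case of equality
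we give a sharp lower bound on the regularity of $Y\cap S$. Esteves and
Kleiman obtained these bounds when $\dim Y=b$, and for the wider class of
Pfaff equations. For that class we determine how far their dimension bound
extends: it holds if $\dim Y=b+1$, and for every $q\ge2$ it can fail with
$\dim Y=b+q$. The counterexamples are built from compact ball quotients.
\end{abstract}

\maketitle

\section{Introduction}

Jouanolou \cite{J}, Cor.~4.2.7, p.~133, showed that the closure $Y$ of a
$b$-dimensional algebraic leaf of a completely integrable Pfaff system on
$\IP^n$ meets the singular locus $S$ in dimension at least $b-1$. He asked
whether integrability matters. Esteves and Kleiman \cite{EK}, Cor.~4.5,
showed that it does not. They allowed an arbitrary \emph{Pfaff equation}
$\sigma=0$, where $\sigma$ is a nonzero section of $\Og^a_{\IP^n}(m+a+1)$
and $a=n-b$; the equations that come from Pfaff systems are
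\emph{decomposable}, that is, pointwise products of 1-forms. They also
proved that the Castelnuovo--Mumford regularity of $Y\cap S$ exceeds $m$.

In both works the solution is assumed to be algebraic. Here we drop that
assumption. Let $\Lambda$ be a local analytic solution, and $Y$ its Zariski
closure. Write $\dim Y=b+q$, and call $q$ the \emph{defect} of $\Lambda$.
The theorem of Esteves and Kleiman is the case $q=0$.

For Pfaff systems, both bounds extend to every defect. By Thm.~3.1, if
$\sigma$ is decomposable, then $S$ meets every closed subvariety of $Y$ of
dimension greater than $q$. Hence $\dim(Y\cap S)\ge b-1$; and if equality
holds, then $\reg(Y\cap S)>m$. Nothing is assumed about the singularities
of $Y$, and all three assertions are sharp for all $b$ and $q$. The theorem
also treats integral manifolds of dimension less than $b$. For $b=1$, the
regularity grows with the defect: if $Y\cap S$ is finite, then Thm.~3.3
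gives the sharp bound $\reg(Y\cap S)\ge(q+1)(m-1)+2$.

One would then like to have $\dim(Y\cap S)\ge b-1$ for every Pfaff equation,
as one does when $q=0$. We prove this inequality if $q=1$, and also if
$a\le3$; see Thm.~3.4. However, \emph{it is false for every $q\ge2$}. Given
$q\ge2$ and $b\ge3$, Thm.~4.5 produces a Pfaff equation on some $\IP^n$ with
$\dim S\le q-1$ and with a local solution of dimension $b$ and defect $q$,
whose Zariski closure is smooth. In particular, an equation whose singular
locus is at most a curve can have solutions of arbitrarily large dimension.
Thus the dimension bound holds for all Pfaff equations and all solutions of
defect $q$ if and only if $q\le1$.

Two questions about indecomposable equations remain open. Our examples
violate the bound when $b>q\ge2$, and we do not know what happens in general
when $2\le b\le q$. Nor do we know whether $Y\cap S$ can be empty.

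The closest earlier results for solutions of positive defect come from work
on Bondal's conjecture in Poisson geometry. Gualtieri and Pym \cite{GP},
Lem.~16, treat strong Poisson subvarieties on which a certain residue
vanishes. Druel, Pereira, Pym and Touzet \cite{DPPT}, \S\S3--4, extend the
cohomological obstruction of \cite{EK} to invariant subvarieties that carry
a closed, strongly directed, positive current. In both cases, the locus that
is shown to be large includes the singular points of the subvariety.
Thms.~3.1 and 3.4 need no current, and they bound $Y\cap S$ itself. Thm.~4.5
shows that, for general Pfaff equations, the hypothesis on currents cannot
simply be omitted.

Section 2 rests on Bott's partial connection \cite{B}, whose use along
submanifolds is familiar from residue theory; see \cite{CaL}. We observe
that it exists along $Y$ even if the system is not integrable, and we
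combine it with Grothendieck's vanishing theorem on $Y\cap S$. Thm.~3.3 uses
the Koszul complex of Carrell and Lieberman \cite{CL}; for smooth $Y$ it is
a statement of Cayley--Bacharach type, as in \cite{GH}. Thm.~3.4 combines
Bott's vanishing with the Hodge index theorem, as is done for foliated
surfaces in \cite{Br}. The examples start from the classical flat
$\IP^2$-bundle over a ball quotient. After one blowup, it carries an ample
class for which the leaves have, cohomologically, volume zero; see Lem.~4.2.

We work over $\IC$. Varieties are integral, and $\dim\emptyset=-1$.

\section{Characteristic vectors}

\begin{subsct}
\emph{Equations and solutions.} Let $X$ be a smooth variety of dimension
$n$. Following \cite{EK}, \S3.1, a \emph{Pfaff equation of rank} $a$, with
$0<a<n$, is given by a nonzero section $\sigma$ of $\Og^a_X\ox\cc N$, where
$\cc N$ is invertible. Its \emph{singular locus} $S$ is the zero scheme of
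$\sigma$. Put $b:=n-a$ and $\cc L:=\Og^n_X\ox\cc N$. Wedging with $\sigma$
gives the \emph{Pfaff field} $\eta\colon\Og^b_X\to\cc L$, which determines
$\sigma$ and has image $\cc I_{S,X}\ox\cc L$.

For $x\in X-S$, let $D_x$ be the space of those $v\in T_xX$ with
$\iota_v\sigma=0$. Then $\dim D_x\le b$, with equality if and only if
$\sigma(x)$ is a product of covectors. If equality holds for all $x$, call
$\sigma$ \emph{decomposable}. This is so if $\sigma=\bigwedge^au$ for a
Pfaff system $u\colon\cc E\to\Og^1_X$ of rank $a$, and it is automatic if
$a=1$ or $b=1$.

An \emph{integral manifold} is a connected, locally closed, complex
submanifold $\Lambda\subset X-S$ with $T_x\Lambda\subseteq D_x$ for all
$x\in\Lambda$. Its Zariski closure $Y$ is irreducible. If $\dim\Lambda=b$,
call $\Lambda$ a \emph{local solution}, and $\dim Y-b$ its \emph{defect}. In
this case, for every $f$ in the ideal of $Y$, the algebraic form
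$df\wedge\sigma$ vanishes at the points of $\Lambda$, so at those of $Y$.
Hence $Y$ is \emph{invariant}: $\eta|Y$ factors through $\Og^b_Y$. The
irreducible solutions of \cite{EK} that do not lie in $S$ are the closures
of the local solutions of defect $0$.

Trivialize $\cc N$ on an open covering, so that $\sigma$ is given by forms
$\sigma_i$ with $\sigma_i=g_{ij}\sigma_j$. Call $v\in D_x$
\emph{characteristic} if $\iota_vd\sigma_i=\beta_i(v)\sigma_i(x)$ for some
scalar $\beta_i(v)$. Since $\iota_v\sigma_j=0$, this linear condition does
not depend on $i$, and
\[
 \beta_i(v)-\beta_j(v)=(d\log g_{ij})(v).\tag{2.1.1}
\]

We take Chern classes in Hodge cohomology, with $c:=c_1(\cc N)$ represented
by the cocycle $(d\log g_{ij})$. If $Y$ is a projective variety of dimension
$e$, let $\overline\Og{}^e_Y$ be $\Og^e_Y$ modulo torsion. Pulling back to a
resolution gives a linear map
$\int_Y\colon\HH^e(\overline\Og{}^e_Y)\to\IC$. Suitably normalized, it takes
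a product of $e$ first Chern classes to their intersection number.
\end{subsct}

\begin{lemma}
Let $f\colon V\to X-S$ be a map of varieties, $\cc T\subseteq f^*T_X$ a
subbundle, and $\cc T^\perp\subseteq f^*\Og^1_X$ its annihilator. Assume
that, over a Zariski dense subset of $V$, all vectors of $\cc T$ are
characteristic. Then $f^*c\in\HH^1(f^*\Og^1_X)$ comes from
$\HH^1(\cc T^\perp)$.
\end{lemma}

\begin{proof}
Since $\sigma_i$ vanishes nowhere on $X-S$, being characteristic is a
Zariski closed condition there. So it holds on all of $\cc T$, and the
$\beta_i$ are regular local sections of $\cc T^*$. By (2.1.1), the image of
$f^*c$ in $\HH^1(\cc T^*)$ is zero.
\end{proof}

\begin{lemma}
Assume $\sigma$ is decomposable. Let $\Lambda$ be an integral manifold of
dimension $r$, and $x\in\Lambda$. Then the characteristic vectors in
$T_x\Lambda$ form a space of dimension at least $r-a(b-r)$. In particular,
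if $r=b$, then all of $D_x$ is characteristic.
\end{lemma}

\begin{proof}
Near $x$, write $\sigma_i=\omega_1\wedge\dots\wedge\omega_a$. The
$\omega_k$, and so the $d\omega_k$, pull back to zero on $\Lambda$. Hence
$v\mapsto(\iota_vd\omega_k)_k$ defines a linear map from $T_x\Lambda$ to the
sum of $a$ copies of $(D_x/T_x\Lambda)^*$. If $v$ is in its kernel, then
each $\iota_vd\omega_k$ is a combination of $\omega_1(x),\dots,\omega_a(x)$.
Therefore
\[
 \iota_vd\sigma_i=\sum_k\omega_1\wedge\dots\wedge\iota_vd\omega_k
 \wedge\dots\wedge\omega_a
\]
is a multiple of $\sigma_i(x)$.
\end{proof}

For example, suppose $S$ is empty and $\sigma$ defines a foliation, with
conormal bundle $\cc C$. By the two lemmas, $c$ comes from $\HH^1(\cc C)$.
As $\bigwedge^a\cc C=\cc N^{-1}$, we recover Bott's relations:
\[
 c^{a+1}=0,\quad\text{and}\quad c^a=\sigma\wedge\delta
 \text{ for some }\delta\in\HH^a(\cc N^{-1}).\tag{2.3.1}
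\]

\begin{proposition}
Assume $X$ is projective. Let $Y\not\subseteq S$ be a closed subvariety of
dimension $e$, with $\cc N|Y$ ample. Let $k$ be the dimension of the space
of characteristic vectors tangent to $Y$ at a general point. Then $S$ meets
every closed subvariety of $Y$ of dimension greater than $e-k$, and
$\dim(Y\cap S)\ge k-1$.
\end{proposition}

\begin{proof}
Over a dense open subset of $Y-S$, these vectors form a bundle of rank $k$.
Resolving the closure of its graph in the Grassmann bundle, we get a smooth
$V$ and a projective birational map $f\colon V\to Y-S$ such that the bundle
extends to a subbundle $\cc T\subseteq f^*T_X$. The natural map
$\cc T^\perp\to\Og^1_V$ has generic rank $e-k$. So its $j$th exterior power
vanishes for $j>e-k$. By Lemma 2.2, the image of $c^j$ in $\HH^j(\Og^j_V)$
is then zero.

Suppose $W\subseteq Y-S$ is a projective variety of dimension $j>e-k$. There
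are a smooth projective variety $W'$ and a map $W'\to V$ whose composition
with $f$ is generically finite onto $W$. Then $\int_{W'}c^j=0$, contrary to
the ampleness of $\cc N|Y$.

Finally, suppose $\dim(Y\cap S)\le k-2$. Then the section of $Y$ by $k-1$
general very ample divisors misses $S$ and has dimension $e-k+1$. We have
just excluded this.
\end{proof}

\begin{proposition}
Assume $X$ is projective and $\sigma$ is decomposable. Let $Y$ be the
Zariski closure of a local solution, and put $Z:=Y\cap S$. Assume $\cc N|Y$
is ample and $\dim Z<b$. Then the map
$\HH^b(\Og^b_X)\to\HH^b(\cc I_{Z,X}\ox\cc L)$ induced by $\eta$ does not
vanish on $c^b$.
\end{proposition}

\begin{proof}
Put $e:=\dim Y=b+q$ and $U:=Y-Z$, and let $j\colon U\to Y$ be the inclusion.
We use the Zariski topology. Let $\cc C\subset\Og^1_X|U$ be the annihilator
of the spaces $D_y$. By Lemmas 2.2 and 2.3, the class
$c^q|U\in\HH^q(\Og^q_X|U)$ comes from a class
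$\gamma\in\HH^q(U,\bigwedge^q\cc C)$.

The restriction $\eta|Y$ gives an exact sequence
\[
 0\to\cc G\to\Og^b_X|Y\to\cc I_{Z,Y}\ox\cc L\to0 .
\]
Suppose the assertion is false. Then $c^b|Y$ comes from $\HH^b(\cc G)$. The
cokernel of $j_!(\cc G|U)\to\cc G$ is supported on $Z$, so its $\HH^b$ is
zero by Grothendieck's vanishing theorem. Hence $c^b|Y$ comes from a class
$\alpha\in\HH^b(Y,j_!(\cc G|U))$.

View $\gamma$ as a map $\IC_U\to\bigwedge^q\cc C[q]$ in the derived category
of sheaves of vector spaces on $U$. Tensor it over $\IC$ with $\cc G|U$,
apply the exact functor $j_!$, and evaluate at $\alpha$. The result is a
class
\[\textstyle
 \gamma\cdot\alpha\in\HH^e\bigl(Y,\,j_!(\bigwedge^q\cc C\ox\cc G|U)\bigr).
\]
By naturality, its image in $\HH^e(\Og^e_X|Y)$ under the wedge product is
$\pm c^e|Y$.

Now, $\cc G|U=\cc C\wedge\Og^{b-1}_X|U$. At a general point $y$ of $Y$ we
have $D_y\subseteq T_yY$, so the image of $\cc C$ in $\Og^1_U$ has rank $q$.
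Hence the map $\bigwedge^q\cc C\ox\cc G|U\to\overline\Og{}^e_Y|U$ vanishes
generically, and so it vanishes. Therefore $\int_Yc^e=0$, contrary to the
ampleness of $\cc N|Y$.
\end{proof}

\begin{remark}
Assume $X$ is projective with Picard number $1$, and $\sigma$ is
decomposable. By Akizuki--Nakano vanishing, $\cc N^{-1}$ is not ample. If
$\cc N$ is numerically trivial, then it is unitary flat and $\sigma$ is
closed, so completely integrable. Thus, if $\sigma$ is not integrable, then
$\cc N$ is ample, and $\dim(Y\cap S)\ge b-1$ for the closure $Y$ of every
local solution. For such systems, the condition on the normal sheaf in
\cite{EK}, Prop.~3.4, is therefore unnecessary.
\end{remark}

\section{Projective spaces}

In this section $X:=\IP^n$, and $h$ is the hyperplane class. Put
$m:=\deg\cc L+b$, so that $\cc N=\cc O_X(m+a+1)$. Since $\sigma\ne0$, we
have $m\ge0$, and $\cc N$ is ample. For a closed subscheme $Z$, recall that
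$\reg Z\le t$ means that $\HH^i(\cc I_{Z,X}(t-i))=0$ for all $i\ge1$.

\begin{theorem}
Assume $\sigma$ is decomposable. Let $\Lambda$ be an integral manifold of
dimension $r$, and $Y$ its Zariski closure. Then
\[
 \dim(Y\cap S)\ge r-1-a(b-r).
\]
If $\Lambda$ is a local solution of defect $q$, then the following
statements hold:
\par\smallskip
{\rm(1)}\enspace The locus $S$ meets every closed subvariety of $Y$ of
dimension greater than $q$, and $\dim(Y\cap S)\ge b-1$.\par
{\rm(2)}\enspace If $\dim(Y\cap S)=b-1$, then
$\HH^b(\cc I_{Y\cap S,X}(m-b))\ne0$; so $\reg(Y\cap S)>m$.
\end{theorem}

\begin{proof}
Every dense open subset of $Y$ contains a point $x$ of $\Lambda$, and
$T_x\Lambda\subseteq T_xY$. So, by Lemma 2.3, the number $k$ of Proposition
2.4 is at least $r-a(b-r)$. That proposition gives the first assertion and
(1). Proposition 2.5 gives (2).
\end{proof}

\begin{remark}
Let $\eta$ be the wedge product of $b$ diagonal linear vector fields with
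algebraically independent eigenvalues. Then $m=b$, and $S$ is defined by the
squarefree monomials of degree $b+1$. Given $0\le q\le a$, take a point with
exactly $b+q+1$ nonzero coordinates. The leaf through it is Zariski dense in
a coordinate subspace $Y=\IP^{b+q}$, and $Y\cap S$ is the union of the
coordinate $(b-1)$-planes of $Y$. This union misses a general $q$-plane of
$Y$. Its ideal in $Y$ has a linear resolution, so its regularity is $b+1$.
Thus (1) and (2) are sharp.

For $a=1$, the first bound reads $\dim(Y\cap S)\ge2r-n$. It is attained by
the form $\sigma=\sum_{i=1}^{n-r}(x_i\,dy_i-y_i\,dx_i)$ and the subspace
$Y=\{y_1=\dots=y_{n-r}=0\}$, whenever $(n-1)/2\le r<n$.
\end{remark}

\begin{theorem}
Assume $b=1$. Let $Y$ be an invariant closed subvariety of dimension
$e\ge1$, for instance the closure of a local solution of defect $e-1$. If
$Z:=Y\cap S$ is finite, then
\[
 \reg Z\ge e(m-1)+2 .
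\]
Equality holds if $Y$ is a linear subspace and $m\ge1$.
\end{theorem}

\begin{proof}
Let $\mu\colon\Og^1_Y\to\cc L|Y$ be induced by $\eta$. Form the Koszul
complex $K$, with $K^{-p}:=\Og^p_Y\ox\cc L^{-p}$ and with contraction by
$\mu$ as differential. It is a sheaf of differential graded algebras. Off
$Z$, the section $1$ is locally a boundary, so $K$ is exact there. Thus the
cohomology sheaves of $K$ have finite support, and its hypercohomology
satisfies
\[
 \mathbf H^0(K\ox\cc L^e)=\HH^0(\cc L^e|Z).
\]
Since $\Og^{e+1}_Y$ is torsion, projection onto the term of degree $-e$
gives a map of complexes $K\ox\cc L^e\to\overline\Og{}^e_Y[e]$. Followed by
$\int_Y$, it yields a linear form $\rho$ on $\HH^0(\cc L^e|Z)$. The
projection kills the subcomplex $K^0\ox\cc L^e$; so $\rho$ vanishes on the
image of $\HH^0(X,\cc L^e)$.

We claim $\rho\ne0$. Since $\HH^1(X,\cc L)=0$, the map $\mu$ takes a \v Cech
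cocycle for $h$ to a coboundary. Hence, adding to this cocycle a $0$-cochain
of $\cc L|Y$, we get a $0$-cocycle in the total \v Cech complex of
$K\ox\cc L$. Its $e$th power is a $0$-cocycle for $K\ox\cc L^e$, whose
component in $\Og^e_Y$ represents $\pm h^e$. On this power, $\rho$ takes the
value $\pm\deg Y$.

So $\HH^0(X,\cc L^e)\to\HH^0(\cc L^e|Z)$ is not surjective. As
$\cc L=\cc O_X(m-1)$, we conclude that $\HH^1(\cc I_{Z,X}(e(m-1)))\ne0$,
which gives the inequality.

If $Y$ is linear, then $K$ resolves $\cc O_Z$, and $K^{-p}$ is
$(pm+1)$-regular. So the regularity of $\cc I_{Z,Y}$ is at most the largest
of the numbers $pm+1-(p-1)$ for $1\le p\le e$. If $m\ge1$, that number is
$e(m-1)+2$. As $\cc I_{Y,X}$ is $1$-regular, the same bound holds for
$\cc I_{Z,X}$.
\end{proof}

\begin{theorem}
Let $\sigma$ be any Pfaff equation on $\IP^n$, and $Y$ the Zariski closure
of a local solution of defect $q$. If $q\le1$ or $a\le3$, then
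$\dim(Y\cap S)\ge b-1$.
\end{theorem}

\begin{proof}
Suppose $\dim(Y\cap S)\le b-2$. We may replace the solution by another one
lying in $Y$. So we may assume that $Y$ is the closure of every local
solution $\Lambda$ it contains. By \cite{EK}, Cor.~4.5, which is the case
$q=0$, we have $q\ge1$.

First, we show that $U:=Y-S$ is smooth. The form $\sigma(y)$ is a product of
covectors for $y\in\Lambda$, so for all $y\in U$. Hence the $D_y$ form a
subbundle $\cc D\subset T_X|U$ of rank $b$. Let $v$ and $w$ be local
algebraic vector fields on $X$ restricting to sections of $\cc D$. They are
tangent to $\Lambda$, and so is $[v,w]$. As $\Lambda$ is Zariski dense, $v$
preserves the ideal of $U$, and $[v,w]|U$ is a section of $\cc D$. The flow
of $v$ preserves $U$, and so each component of its singular set. By the
Frobenius theorem, the smooth part of such a component would contain a local
solution, which we have excluded. Thus $U$ is smooth, and $\cc D$ is a
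foliation of $U$ of codimension $q$.

Put $\cc M:=\cc N\ox\det(\cc I_U/\cc I_U^2)$. Along $U$, the form $\sigma$
is divisible by every conormal vector. So it corresponds to a nowhere
vanishing section of $\Og^q_U\ox\cc M$, which defines $\cc D$.

Let $P\subseteq\IP^n$ be a general linear subspace of dimension $a+1$. It
misses $Y\cap S$. So $W:=Y\cap P$ is a smooth projective variety of
dimension $q+1$. The section above pulls back to a section $\theta$ of
$\Og^q_W\ox\cc M$, which is nonzero as $P$ is general. Wedging with the
pullback of $\sigma$ gives a map $\Og^1_P\to\Og^{a+1}_P\ox\cc N$. It
vanishes on $\HH^1$, because its target is invertible and $\dim P\ge2$.
Restricting to $W$ and using adjunction, we get
\[
 \theta\wedge h=0\quad\text{in }\HH^1(\Og^{q+1}_W\ox\cc M).\tag{3.4.1}
\]

Put $\gamma:=c_1(\cc M|W)$. Apply (2.3.1) on $U$, and pull back to $W$. With
(3.4.1), we obtain
\[\textstyle
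 \int_W\gamma^{q+1}=0\quad\text{and}\quad\int_W\gamma^qh=0 .
\]
If $q=1$, then $\gamma$ is numerically trivial by the Hodge index theorem.
If $q\ge2$, then $a\le3$, and so $2\dim W-\dim P\ge2$. Barth's theorem
\cite{Ba} says that $\HH^i(P,\IC)\to\HH^i(W,\IC)$ is bijective for
$i\le2\dim W-\dim P$. So $\gamma$ is a multiple of $h$, and again it is
numerically trivial.

Hence $\cc M|W$ has a flat unitary structure. By Hodge theory, $\theta$ is
closed, and its conjugate defines a class in $\HH^q(\cc M^{-1}|W)$. Let
$\kappa$ be a K\"ahler form in the hyperplane class. Then (3.4.1) gives
$\int_W\theta\wedge\bar\theta\wedge\kappa=0$. This forces $\theta=0$, a
contradiction.
\end{proof}

\section{Ball quotients}

\begin{definition}
A \emph{null triple of type} $(b,q)$ consists of a smooth projective variety
$V$ of dimension $b+q$, a Pfaff equation $\theta\in\HH^0(\Og^q_V\ox\cc M)$,
and an ample invertible sheaf $\cc A$, subject to two conditions:
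\par\smallskip
(4.1.1)\enspace The zero locus of $\theta$ has dimension at most $q-1$, and
$\theta$ defines a foliation of codimension $q$ on its complement.\par
(4.1.2)\enspace We have $\theta\wedge c_1(\cc A)^b=0$ in $\HH^b(\cc K)$,
where $\cc K:=\Og^{b+q}_V\ox\cc M$.
\par\smallskip\noindent
Call $\cc K$ the \emph{canonical sheaf} of the triple.
\end{definition}

\begin{lemma}
There is a null triple of type $(2,2)$ whose form vanishes nowhere.
\end{lemma}

\begin{proof}
Let $\IB\subset\IP^2$ be the unit ball. Take a torsion-free cocompact
lattice $\Gamma\subset\mathrm{PU}(2,1)$; one exists by \cite{Bo}. The
surface $Q:=\IB/\Gamma$ is smooth and projective. Its holomorphic
bisectional curvature is negative, so $\Og^1_Q$ is ample; see \cite{La},
\S6.3.B. In other words, $\cc O(1)$ is ample on the bundle $\IP(T_Q)$ of
tangent lines. Also, the self-intersection number $d$ of the canonical class
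of $Q$ is positive.

Let $\Gamma$ act diagonally on $\IB\times\IP^2$. The quotient $P$ is a
$\IP^2$-bundle over $Q$. It is projective, since $\det T_{P/Q}$ is
relatively ample. The diagonal gives a section $\Sigma\subset P$, with
normal bundle $T_{P/Q}|\Sigma=T_Q$. Let $V$ be the blowup of $P$ along
$\Sigma$, and $E$ the exceptional divisor. Then $V=\widetilde V/\Gamma$,
where
\[
 \widetilde V:=\{(x,y,\ell)\mid x\in\IB,\ y\in\IP^2,\
 \ell\text{ a line containing }x\text{ and }y\}.
\]

The map $(x,y,\ell)\mapsto y$ is an equivariant submersion. So its fibers
descend to a nonsingular foliation of $V$, whose normal bundle is the
pullback of $T_{P/Q}$. Let $\cc M$ be the determinant of this bundle, and
$\theta\in\HH^0(\Og^2_V\ox\cc M)$ the defining form. Put $c:=c_1(\cc M)$,
and let $k$ be the pullback of the canonical class of $Q$. Both classes come
from $P$, where $c$ has degree $3$ on the lines in the fibers and
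$c|\Sigma=-k|\Sigma$. The direct images of $E$ and $E^2$ on $P$ are $0$ and
$-\Sigma$. Using (2.3.1) for the first equation, we find
\[\textstyle
 c^3=0,\qquad\int_Vc^2k^2=9d,\qquad\int_Vc^2kE=0,\qquad
 \int_Vc^2E^2=-d.\tag{4.2.1}
\]

The sheaf $\cc K=\Og^4_V\ox\cc M$ is the pullback of $\Og^2_Q$, twisted by
$E$. The derived direct image of $\cc O_V(E)$ on $P$ is $\cc O_P$, and that
of $\cc O_P$ on $Q$ is $\cc O_Q$. Hence
$\HH^2(\cc K)=\HH^2(\Og^2_Q)=\IC$. By (2.3.1), we have
$c^2=\theta\wedge\delta$ with $\delta\in\HH^2(\cc M^{-1})$. Pairing with
$\delta$ is a linear form on $\HH^2(\cc K)$, which takes
$\theta\wedge\alpha$ to $\pm\int_Vc^2\alpha$ for each
$\alpha\in\HH^2(\Og^2_V)$. This form is nonzero by (4.2.1), so injective.
Thus
\[\textstyle
 \theta\wedge\alpha=0\quad\text{if and only if}\quad
 \int_Vc^2\alpha=0.\tag{4.2.2}
\]

It remains to choose $\cc A$. The map $(x,y,\ell)\mapsto(x,T_x\ell)$
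descends to a $\IP^1$-bundle $\rho\colon V\to\IP(T_Q)$. We claim that
\[
 c_1(\rho^*\cc O(3))=c+k-3E .
\]
Indeed, each fiber of $V\to Q$ is a plane blown up at a point, and $\rho$
restricts to the projection from that point. So the invertible sheaves
corresponding to the two sides agree on these fibers, and they differ by a
pullback from $Q$. They also agree on $E=\IP(T_Q)$, where $\rho$ is the
identity, $\cc O_V(-E)$ restricts to $\cc O(1)$, and $c+k$ restricts to
zero. The claim follows.

Since $\cc M$ has degree $3$ on the fibers of $\rho$, the sheaf
$\cc A:=\cc M\ox\rho^*\cc O(3N)$ is ample for $N\gg0$. By (4.2.1),
\[\textstyle
 \int_Vc^2c_1(\cc A)^2=N^2\int_Vc^2(k-3E)^2=N^2(9d-9d)=0 .
\]
So (4.1.2) holds by (4.2.2).
\end{proof}

\begin{lemma}
Let $(V,\theta,\cc A)$ be a null triple with canonical sheaf $\cc K$. Let
$\cc B$ be very ample, and $\pi\colon V'\to V$ the double cover branched
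along a general section $f$ of $\cc B^2$. Then $(V',\pi^*\theta,\pi^*\cc A)$
is a null triple of the same type, with canonical sheaf
$\pi^*(\cc K\ox\cc B)$.
\end{lemma}

\begin{proof}
Let $(b,q)$ be the type. The variety $V'$ is smooth, and the Hurwitz formula
gives the canonical sheaf. Condition (4.1.2) is preserved by pullback, and
so are decomposability and integrability. We need only bound the zero locus
of $\pi^*\theta$.

Let $x$ be a point with $\theta(x)\ne0$. The vanishing at $x$ of $f$ and of
its derivative along the leaf imposes $b+1$ independent linear conditions on
$f$. So, for a general $f$, it occurs on a set of dimension at most $q-1$.
If $x$ is a branch point outside this set, then there are local coordinates
$x_1,\dots,x_b,t_1,\dots,t_q$ in which $f=x_1$ and $\theta$ is a unit times
$dt_1\wedge\dots\wedge dt_q$. The cover extracts a square root of $x_1$, so
$\pi^*\theta$ does not vanish over $x$. Nor does it if $x$ is not a branch
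point. As $\pi$ is finite, (4.1.1) follows.
\end{proof}

\begin{lemma}
Let $Y\subseteq X:=\IP^n$ be a projectively normal variety such that
$\HH^j(\cc O_Y(t))=0$ for $j\ge1$ and $t\ge2$. Let $0<b<n$, and let
$\phi\colon\Og^b_X\to\cc O_Y(1)$ be a map with $\HH^b(\phi)=0$. Then $\phi$
lifts to a map $\Og^b_X\to\cc O_X(1)$.
\end{lemma}

\begin{proof}
The Euler sequence gives exact sequences
$0\to\Og^p_X\to\cc E_p\to\Og^{p-1}_X\to0$, where $\cc E_p$ is a sum of
copies of $\cc O_X(-p)$. They yield connecting maps
\[
 \partial_j\colon\Ext^j(\Og^{b-j}_X,\cc O_Y(1))\to
 \Ext^{j+1}(\Og^{b-j-1}_X,\cc O_Y(1))\quad\text{for }0\le j<b .
\]
By naturality, $\partial_{b-1}\cdots\partial_0\phi$ lies in the image of
$\HH^b(\phi)$, so it is zero. For $j\ge1$, the map $\partial_j$ is injective
because $\HH^j(\cc O_Y(b-j+1))=0$. Hence $\partial_0\phi=0$; that is, $\phi$
extends to $\cc E_b$. The extension is given by sections of $\cc O_Y(b+1)$,
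and these lift to $X$.
\end{proof}

\begin{theorem}
Let $q\ge2$ and $b\ge3$. Then, for some $n$, there is a Pfaff field
$\eta\colon\Og^b_{\IP^n}\to\cc O_{\IP^n}(1)$ with the following properties:
\par\smallskip
{\rm(1)}\enspace Its singular locus $S$ has dimension at most $q-1$.\par
{\rm(2)}\enspace It has a local solution whose Zariski closure $Y$ is smooth
of dimension $b+q$.
\par\smallskip\noindent
In particular, $\dim(Y\cap S)<b-1$ if $b>q$.
\end{theorem}

\begin{proof}
Let $(V_0,\theta_0,\cc A_0)$ be the triple of Lemma 4.2. Let $T$ be a simple
abelian variety of dimension $b+q-4$, with an ample sheaf $\cc A_T$. Let
$\theta_T$ be a nonzero, translation-invariant, decomposable $(q-2)$-form on
$T$. It defines a linear foliation of dimension $b-2\ge1$. Since $T$ is
simple, every nonempty open subset of a leaf is Zariski dense.

We have $\theta_0\wedge c_1(\cc A_0)^j=0$ for $j\ge2$. For $j<2$, we have
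$\theta_T\wedge c_1(\cc A_T)^{b-j}=0$ for reasons of degree. So, by the
binomial formula,
\[
 (V_0\times T,\ \theta_0\wedge\theta_T,\ \cc A_0\boxtimes\cc A_T)
\]
is a null triple of type $(b,q)$. Apply Lemma 4.3 to it, with $\cc B$
sufficiently ample. We get a null triple $(V,\theta,\cc A)$ whose canonical
sheaf $\cc K$ is globally generated.

Let $\cc R$ be the kernel of $\HH^0(\cc K)\ox\cc O_V\to\cc K$. Replacing
$\cc A$ by a large power, we may assume the following:
\par\smallskip
(4.5.1)\enspace The sheaf $\cc A$ embeds $V$ as a projectively normal
intersection of quadrics.\par
(4.5.2)\enspace The sheaf $\cc B:=\cc A\ox\cc K^{-1}$ is very ample, and
$\cc R\ox\cc A$ is globally generated.\par
(4.5.3)\enspace For $t\ge1$, the sheaves $\cc A^t$, $\cc K\ox\cc A^t$ and
$\cc R\ox\cc A^t$ have no higher cohomology.
\par\smallskip

Apply Lemma 4.3 again, with this $\cc B$ and a general $f\in\HH^0(\cc B^2)$.
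Call the cover $\pi\colon Y\to V$, and put $\cc O_Y(1):=\pi^*\cc A$. The
canonical sheaf of the new triple is $\cc O_Y(1)$. Moreover,
\[
 \pi_*\cc O_Y(t)=\cc A^t\oplus(\cc K\ox\cc A^{t-1}).
\]
So $\HH^j(\cc O_Y(t))=0$ for $j\ge1$ and $t\ge2$ by (4.5.3). Also by
(4.5.3), the map $\HH^0(\cc K)\ox\HH^0(\cc A^t)\to\HH^0(\cc K\ox\cc A^t)$ is
onto for $t\ge1$. With (4.5.1), this shows that the ring
$\bigoplus_t\HH^0(\cc O_Y(t))$ is generated in degree $1$. Hence the ample
sheaf $\cc O_Y(1)$ embeds $Y$ as a projectively normal subvariety of some
$X:=\IP^n$.

As a set, $Y$ is cut out by quadrics. To see this, write a point of $X$ as
$(x,u)$, where $x$ and $u$ are linear forms on $\HH^0(\cc A)$ and
$\HH^0(\cc K)$. Three kinds of quadratic equations hold on $Y$: the
equations of $V$ in $x$; the bilinear equations given by
$\HH^0(\cc R\ox\cc A)$; and the equations $u(s)^2=(fs^2)(x)$ for
$s\in\HH^0(\cc K)$, where $fs^2\in\HH^0(\cc A^2)$ is written as a quadric in
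$x$. Take a point satisfying them all. By the third kind, $x\ne0$. By the
first, $x$ gives a point of $V$. By the second, $u$ factors through the
fiber of $\cc K$ at that point, and so defines an element of the fiber of
$\cc B$. By the third, this element is a square root of $f$. So
$(x,u)\in Y$.

Wedging with $\pi^*\theta$ gives a map
$\phi\colon\Og^b_X\to\Og^b_Y\to\cc O_Y(1)$. The space $\HH^b(\Og^b_X)$ is
spanned by the $b$th power of the hyperplane class; so $\HH^b(\phi)=0$ by
(4.1.2). By Lemma 4.4, $\phi$ lifts to a Pfaff field
$\eta\in\HH^0((\bigwedge^bT_X)(1))$.

We may add to $\eta$ any section that vanishes on $Y$. Such sections
generate $(\bigwedge^bT_X)(1)$ off $Y$, because $(\bigwedge^bT_X)(-b)$ is
globally generated and $Y$ is cut out by forms of degree $b+1$. The rank of
this bundle is $\binom nb>n$, as $2\le b\le n-2$. So a general lifting
$\eta$ has no zero off $Y$. Its singular locus $S$ is then, as a set, the
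zero locus of $\pi^*\theta$. Thus (1) holds.

At a point of $Y-S$, the $b$-vector $\eta$ spans the top exterior power of
the tangent space to the foliation defined by $\pi^*\theta$. So every small
connected open subset $\Lambda$ of a leaf is a local solution. It remains to
show that $\Lambda$ is Zariski dense in $Y$.

If $q=2$, then $\dim S\le1<b-1$. So $\Lambda$ has defect at least $2$ by
Theorem 3.4, and it is dense. Projecting to $V_0$, we conclude that every
nonempty open subset of a leaf of $\theta_0$ is Zariski dense in $V_0$,
since its preimage in $Y$ contains such a $\Lambda$.

For arbitrary $q$, the finite map $Y\to V_0\times T$ takes $\Lambda$ onto an
open subset of a product of two leaves. That subset is Zariski dense in
$V_0\times T$. Hence $\Lambda$ is Zariski dense in $Y$, and (2) holds.
\end{proof}

\begin{remark}
The bound also fails for untwisted fields. Take $q=2$ in Theorem 4.5, and
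pull the Pfaff equation back along a linear projection from $\IP^{n+1}$ to
$\IP^n$. The new field has rank $b':=b+1\ge4$, and its sheaf $\cc L$ is
trivial; so it is a holomorphic $b'$-vector field. Its singular locus is the
cone over $S$, of dimension at most $2\le b'-2$. Off this locus, the cone
over $Y$ is smooth and is foliated by local solutions. The construction does
not provide a Poisson structure, so it does not bear on Bondal's conjecture
itself.
\end{remark}

\begin{thebibliography}{DPPT}

\bibitem[Ba]{Ba} W. Barth, \emph{Transplanting cohomology classes in
complex-projective space}, Amer. J. Math. \textbf{92} (1970), 951--967.

\bibitem[Bo]{Bo} A. Borel, \emph{Compact Clifford--Klein forms of symmetric
spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem[B]{B} R. Bott, \emph{On a topological obstruction to
integrability}, Proc. Sympos. Pure Math. \textbf{16}, Amer. Math. Soc.,
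1970, 127--131.

\bibitem[Br]{Br} M. Brunella, \emph{Feuilletages holomorphes sur les
surfaces complexes compactes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{30}
(1997), 569--594.

\bibitem[CaL]{CaL} C. Camacho and D. Lehmann, \emph{Residues of holomorphic
foliations relative to a general submanifold}, Bull. London Math. Soc.
\textbf{37} (2005), 435--445.

\bibitem[CL]{CL} J. Carrell and D. Lieberman, \emph{Vector fields and Chern
numbers}, Math. Ann. \textbf{225} (1977), 263--273.

\bibitem[DPPT]{DPPT} S. Druel, J. V. Pereira, B. Pym and F. Touzet,
\emph{Bondal's conjecture in dimension five}, arXiv:2606.03424.

\bibitem[EK]{EK} E. Esteves and S. Kleiman, \emph{Bounding solutions of
Pfaff equations}, Comm. Algebra \textbf{31} (2003), 3771--3793;
arXiv:math/0304148.

\bibitem[GH]{GH} P. Griffiths and J. Harris, \emph{Residues and zero-cycles
on algebraic varieties}, Ann. of Math. \textbf{108} (1978), 461--505.

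\bibitem[GP]{GP} M. Gualtieri and B. Pym, \emph{Poisson modules and
degeneracy loci}, Proc. London Math. Soc. \textbf{107} (2013), 627--654.

\bibitem[J]{J} J.-P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques},
Lecture Notes in Math. \textbf{708}, Springer, 1979.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry II},
Springer, 2004.

\end{thebibliography}
\end{document}
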